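\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\ones}{\mathbf 1}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}

\title{Entropy Games and Algebraic Perron--Frobenius Problems\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entropy game asks for the growth rate of a product of nonnegative matrices whose rows are selected by two opponents. The associated decision problem is known to lie in $\mathrm{NP}\cap\mathrm{coNP}$, and it is known to be tractable when certain parameters are fixed. We show that all entropy games can be solved exactly in deterministic polynomial time. This follows from a general theorem of nonlinear Perron--Frobenius theory. Consider a mapping of the positive orthant whose entries are algebraic functions and which is nonexpansive, in logarithmic coordinates, for a weighted maximum norm. Given an evaluation oracle, the growth rate of every entry of its iterates can be computed to $q$ bits in time polynomial in $q$, the dimension, and the logarithms of the degree, logarithmic height and scale of the mapping. No convexity, irreducibility or positive eigenvector is required. The proof constructs approximate invariant half-lines with explicit bounds, which reduce the problem to one call of the recent fixed point algorithm for the maximum norm. We also obtain polynomial-time approximation of the long-run value of risk-sensitive stochastic games with simultaneous moves, and of the spectral radius of multi-homogeneous mappings given by circuits.
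\end{abstract}

\section{Introduction}

For a nonnegative matrix $A$, each entry of $A^k\ones$ grows at an exponential rate which is the Perron root of a principal submatrix, and all these rates can be computed in polynomial time. Nonlinear Perron--Frobenius theory \cite{LN} studies the same rates for order-preserving homogeneous mappings. They describe, for instance, the long-run cost of a risk-sensitive controller \cite{HM} and the spectral radius of a nonnegative tensor. When the mapping is convex in logarithmic coordinates, convex programming leads to efficient algorithms \cite{AGGG,FG}. Convexity is lost as soon as two players act on the system with opposite goals. In this work we give a polynomial-time algorithm that replaces convexity by a much weaker property, namely that the entries of the mapping satisfy polynomial equations.

The basic nonconvex instance is the class of entropy games of Asarin, Cervelle, Degorre, Dima, Horn and Kozyakin \cite{ACD}. They proved that comparing the value with a rational number is in $\mathrm{NP}\cap\mathrm{coNP}$, and left open whether it is in $\mathrm P$. Akian, Gaubert, Grand-Cl\'ement and Guillaud \cite{AGGG} allowed weights and a prescribed initial state. They gave a polynomial-time algorithm for games in which the minimizer has a choice at a fixed number of states. Allamigeon, Gaubert, Katz and Skomra \cite{AGKS} treated games of fixed rank, in pseudo-polynomial time if weights are present. We remove these restrictions and compute the exact values and optimal strategies of every entropy game, with weights written in binary.

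Our algorithm rests on a recent advance. Chen, Li and Yannakakis \cite{CLY} showed that polynomially many queries suffice to approximate a fixed point of a mapping that is nonexpansive in the maximum norm. Soleymani and Farina \cite{SF} obtained quasipolynomial time, and a polynomial-time algorithm due to OpenAI is described by Fearnley \cite{Fea}. We use this algorithm as a black box. It has been applied to stochastic games with additive payoffs \cite{LXF,Conc}. A growth rate, however, is not a fixed point: there may be no positive eigenvector, and different entries may grow at different rates. One can discount the mapping, but one must then know how small the discount has to be. Bolte, Gaubert and Vigeral \cite{BGV} proved that the growth rates exist for mappings definable in an o-minimal structure, without a bound in terms of the size of the input. Our main technical contribution is such a bound. It shows that a discount with polynomially many bits suffices.

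Since the bound involves only the degree and the coefficients of the equations, it applies well beyond games with finitely many policies. In particular it covers risk-sensitive games in which the players move simultaneously and randomize \cite{BR}, for which we know of no earlier polynomial-time algorithm. For those games, and for general algebraic mappings, our results are approximations to any prescribed number of bits. Exact answers are claimed only for entropy games. None of our algorithms is claimed to be strongly polynomial.

Section~\ref{sec:over} introduces the mappings, the main examples and the external results that we use. In Section~\ref{sec:half} we construct approximate invariant half-lines (Theorem~\ref{thm:half}) and deduce an explicit rate of convergence (Theorem~\ref{thm:rate}). Section~\ref{sec:alg} contains the general algorithm (Theorem~\ref{thm:alg}) and its application to multi-homogeneous mappings. Entropy games are solved in Section~\ref{sec:ent} (Theorem~\ref{thm:ent}), and risk-sensitive games are treated in Section~\ref{sec:risk} (Theorem~\ref{thm:risk}). Each of the last four sections opens with its results and a discussion, and the proofs follow in subsections.

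\section{Motivation, overview and notation}\label{sec:over}

\subsection{Algebraic nonexpansive mappings}

Let $\R^n_{++}$ be the set of vectors with positive entries. To $f\colon\R^n_{++}\to\R^n_{++}$ we associate its \emph{logarithmic form}
\[
T\colon\R^n\to\R^n,\qquad T(u)=\log f(\exp u),
\]
where $\log$ and $\exp$ act entrywise. Write $|u|=\max_i|u_i|$, and fix a norm $\|\cdot\|$ and a number $\kappa\ge1$ with
\begin{equation}\label{eq:norm}
|u|\le\|u\|\le\kappa|u|\qquad\forall u\in\R^n .
\end{equation}
We call $f$ \emph{nonexpansive} if $\|T(u)-T(v)\|\le\|u-v\|$ for all $u,v$. If $f$ is order-preserving and homogeneous of degree one, then $u\le v+\delta\ones$ implies $T(u)\le T(v)+\delta\ones$. Hence $f$ is nonexpansive for $|\cdot|$, and one can take $\kappa=1$.

The object that we wish to compute is the \emph{growth vector}
\[
\chi(f)=\lim_{k\to\infty}\frac{T^k(0)}{k}=\lim_{k\to\infty}\frac{\log f^k(\ones)}{k}.
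\]
For nonexpansive $f$ the starting point is irrelevant. The limit can fail to exist, even for order-preserving homogeneous mappings \cite{GK}. We work with the following class.

\begin{defi}\label{def:type}
Let $D\ge1$ be an integer and $h\ge0$. The mapping $f$ is \emph{algebraic of type $(D,h)$} if for every $i$ there is a nonzero polynomial $P_i\in\Z[X_1,\dots,X_n,Y]$ of total degree at most $D$, the absolute values of whose coefficients sum to at most $e^h$, such that
\[
P_i(x,f_i(x))=0\qquad\forall x\in\R^n_{++}.
\]
\end{defi}

The polynomials may be reducible, so piecewise algebraic mappings are included. Our algorithms never see the $P_i$, and their running time depends on $\log D$ and $\log h$. Thus exponentially many pieces and doubly exponential coefficients are allowed.

\begin{ex}\label{ex:ent}
An \emph{entropy game} is played on a directed graph with vertex set $V_1\cup V_2\cup V_3$, where $V_1=\{1,\dots,n\}$. Arcs lead from $V_1$ to $V_2$, from $V_2$ to $V_3$ and from $V_3$ to $V_1$, and every vertex has a successor. An arc $p\to l$ leaving $V_3$ carries a positive integer weight $c_{pl}$. The operator of the game is
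\begin{equation}\label{eq:ent}
f_i(x)=\min_{i\to j}\ \max_{j\to p}\ \sum_{p\to l}c_{pl}\,x_l .
\end{equation}
It is order-preserving and homogeneous. Put $W=\max_p\sum_l c_{pl}$. The polynomial $\prod_{p\in V_3}(Y-\sum_l c_{pl}X_l)$ shows that $f$ has type $(|V_3|,\,|V_3|\log(1+W))$.
\end{ex}

\begin{ex}\label{ex:multi}
Split $x$ into blocks $x_{(1)},\dots,x_{(g)}$. Following Gautier, Tudisco and Hein \cite{GTH}, $f$ is \emph{multi-homogeneous} with nonnegative homogeneity matrix $A$ if multiplying each block $x_{(j)}$ by $\alpha_j>0$ multiplies the block $f_{(i)}(x)$ by $\prod_j\alpha_j^{A_{ij}}$. Suppose that $f$ is also order-preserving and that $A\omega=\omega$ for a positive vector $\omega$ with $\max_i\omega_i=1$. If $u_{(j)}\le v_{(j)}+\delta\omega_j\ones$ for all $j$, then
\[
T_{(i)}(u)\le T_{(i)}(v)+\delta(A\omega)_i\ones=T_{(i)}(v)+\delta\omega_i\ones ,
\]
as in the proof of \cite[Lemma 3.2]{GTH}. So $f$ is nonexpansive for the norm $\max_i|u_{(i)}|/\omega_i$.
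\end{ex}

\begin{ex}
The mapping $f(x)=(2x_1,\,x_2,\,\sqrt{x_1x_2})$ has $\chi(f)=(\log2,\,0,\,\tfrac12\log2)$. It has no positive eigenvector. The Collatz--Wielandt inequalities $f(x)\le\lambda x$ and $f(x)\ge\lambda x$, with $x$ positive, detect the largest and the smallest entry of $\chi(f)$, but not the intermediate one.
\end{ex}

\subsection{Notation}

Logarithms are natural unless a base is shown. For a nonexpansive $f$ we put $M=\|T(0)\|$. A \emph{weighted maximum norm} is a norm $\max_i|u_i|/\omega_i$ with $0<\omega_i\le1$. It satisfies \eqref{eq:norm} with $\kappa=1/\min_i\omega_i$.

Running times count bit operations. Rational data are written in binary, and precision parameters in unary. An \emph{evaluation oracle} for a mapping receives a rational point and an integer $\nu$, and returns a dyadic vector within $2^{-\nu}$ of the value in the norm $|\cdot|$. Note that
\begin{equation}\label{eq:lse}
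\log(e^a+e^b)=\max\{a,b\}+\log\big(1+e^{-|a-b|}\big)
\end{equation}
can be evaluated in time polynomial in $\nu$ and the bit lengths of $a$ and $b$. Hence the logarithmic form of \eqref{eq:ent} has a polynomial-time evaluation oracle, even at points of exponential size.

\subsection{Preliminary properties and results}

We begin with the discounted problem.

\begin{lem}\label{lem:disc}
Let $f$ be nonexpansive and let $t\ge1$ be an integer. There is a unique $d_t\in\R^n$ with
\begin{equation}\label{eq:disc}
T(t\,d_t)=(t+1)\,d_t ,
\end{equation}
and it satisfies $\|d_t\|\le M$.
\end{lem}
\begin{proof}
Equation \eqref{eq:disc} says that $td_t$ is a fixed point of the strict contraction $\frac t{t+1}T$. Moreover $(t+1)\|d_t\|=\|T(td_t)\|\le t\|d_t\|+M$.
\end{proof}

The next theorem is the fixed point algorithm mentioned in the introduction; see \cite[Theorem 4.1]{Fea}. We quote it in the bit model, as it is stated by Lu, Xiao and Fang.

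\begin{thm}[{\cite[Lemma 4]{LXF}}]\label{thm:box}
There is a deterministic algorithm which, given $q$ and an evaluation oracle for a mapping $G\colon[-1,1]^n\to[-1,1]^n$ that is nonexpansive for $|\cdot|$, finds a dyadic point $v$ with $|G(v)-v|\le2^{-q}$. Its running time, including the lengths of all queries and answers, is polynomial in $n$ and $q$.
\end{thm}

Finally, we record a large supply of algebraic mappings. A \emph{positive circuit} starts from the variables and from positive rational constants. Its gates are $+$, $\times$, $\min$, $\max$ and $x\mapsto x^r$, where $r\ne0$ is a rational number written in binary.

\begin{lem}\label{lem:circ}
Let $f$ be computed by a positive circuit of bit size $N$. Then $f$ is algebraic of type $(D,h)$, where $D$, $h$ and $|T(0)|$ are at most $2^{N^{O(1)}}$. Moreover $T$ has a polynomial-time evaluation oracle.
\end{lem}
\begin{proof}
Introduce a positive variable for each gate and express rational powers by repeated squaring. The graph of $f_i$ is then defined by an existential formula of length $N^{O(1)}$ involving quadratic polynomials with integer coefficients. By quantifier elimination \cite[Theorem 14.16]{BPR}, it is also defined by a quantifier-free formula in which the number of polynomials, their degrees and the bit lengths of their integer coefficients are at most $2^{N^{O(1)}}$. A graph has empty interior, so at each of its points one of the nonzero polynomials of this formula vanishes. Their product can be taken as $P_i$.

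In logarithmic coordinates every gate is Lipschitz with constant at most $2$ or $|r|$. The product of these constants along a path is at most $2^{N^{O(1)}}$. This bounds $|T(0)|$. It also shows that evaluating each gate with $\nu+N^{O(1)}$ fractional bits, using \eqref{eq:lse} for sums, gives $T$ within $2^{-\nu}$.
\end{proof}

\section{Invariant half-lines and the rate of convergence}\label{sec:half}

Throughout this section $f$ is algebraic of type $(D,h)$ and nonexpansive for an arbitrary norm satisfying \eqref{eq:norm}. It need not be order-preserving or homogeneous. Put
\begin{equation}\label{eq:KL}
K=4\kappa\,(4D)^{(n+1)(n+2)},\qquad L_t=2+h+M+\log(6\kappa Dt).
\end{equation}
The estimate behind all our algorithms is the following.

\begin{thm}\label{thm:rate}
The growth vector $\chi=\chi(f)$ exists, and for every integer $t\ge1$,
\[
\|d_t-\chi\|\le\frac{KL_t}{t}\qquad\text{and}\qquad\|T^t(0)-t\chi\|\le KL_t .
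\]
\end{thm}

The existence of $\chi$ for definable mappings is due to \cite{BGV}, and the point here is the explicit bound. Its closest precedent consists of the estimates for approximate eigenvectors of entropy games in \cite{AGKS}, which use the linearity of each policy. It is important that $f$, rather than $T$, is algebraic. For stochastic games with additive payoffs, where $T$ is semialgebraic, the error is in general a fractional power of $1/t$ \cite{BK}.

Kohlberg \cite{Koh} showed that a piecewise affine nonexpansive mapping has an invariant half-line, that is, $T(y+kz)=y+(k+1)z$ for all $k\ge0$. We deduce Theorem~\ref{thm:rate} from an approximate version of this property.

\begin{thm}\label{thm:half}
Let $t\ge1$ be an integer and $\beta=KL_t/4$. There are $y,z\in\R^n$ with $\|y\|\le\beta$ and $\|z-d_t\|\le\beta/t$ such that
\[
\big\|T(y+kz)-\big(y+(k+1)z\big)\big\|\le\frac\beta t\qquad\forall k\ge0 .
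\]
\end{thm}

Both theorems are proved at the end of Subsection~\ref{sub:flat}. The next two examples show that the logarithm of $t$ and an exponential factor in $n$ are both needed.

\begin{ex}
For $f(x)=(x_1+x_2,\,x_2)$ we have $\chi=0$ and $T^t(0)=(\log(t+1),0)$. In particular $T$ has no exact invariant half-line, since such a half-line would keep $T^t(0)-t\chi$ bounded.
\end{ex}

\begin{ex}\label{ex:slow}
Let $n\ge2$, $f_i(x)=2\sqrt{x_1x_{i+1}}$ for $i<n$, and $f_n(x)=x_n$. This mapping has type $(2,\log5)$. Let $\theta$ be the time needed to obtain $n-1$ consecutive heads with a fair coin. Then $T^k(0)_1=\mathbb E\min\{k,\theta\}\log2$, and $\chi=0$. For $k=2^{n-2}$ a union bound gives $\mathbb P(\theta\le k)\le\frac12$, so $T^k(0)_1\ge\frac k2\log 2$. Thus plain iteration can require exponentially many steps to reach even constant accuracy.
\end{ex}

\subsection{Separation of scales}

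We split a vector into a short part and a part on which each small integer form is either zero or large. The idea is close in spirit to the preprocessing of Frank and Tardos \cite{FT}. Let
\[
\NN=\Big\{m\in\Z^n:\ \sum_l|m_l|\le2D\Big\},\qquad\Gamma=n(2D)^n .
\]

\begin{lem}\label{lem:cramer}
Suppose that a system of equations $\ps mx=c_m$, indexed by a subset of $\NN$, is solvable, and that $|c_m|\le\rho$ for all $m$. Then it has a solution with $|x|\le\Gamma\rho$.
\end{lem}
\begin{proof}
Keep a maximal independent set of $r\le n$ equations. If $r=0$, take $x=0$. Otherwise choose $r$ columns forming a nonsingular matrix, and set the other variables to zero. The determinant of this matrix is a nonzero integer. Each cofactor is at most $(2D)^{r-1}$ in absolute value, because a determinant is bounded by the product of the $\ell^1$-norms of its rows. Cramer's rule gives $|x|\le r(2D)^{r-1}\rho$.
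\end{proof}

For $w\in\R^n$ and $\Delta>0$, let $C(w,\Delta)$ be the set of all $w'$ such that, for every $m\in\NN$,
\[
\ps mw=0\ \Longrightarrow\ \ps m{w'}=0,\qquad\qquad \ps mw>0\ \Longrightarrow\ \ps m{w'}\ge\Delta .
\]
This is a convex polyhedron, and it is mapped into itself by adding a nonnegative multiple of $w$. We say that $w$ is \emph{$\Delta$-separated} if $w\in C(w,\Delta)$. Since $\NN=-\NN$, this means that each $\ps mw$ is zero or has absolute value at least $\Delta$.

\begin{lem}\label{lem:short}
The set $C(w,\Delta)$ contains a point $w_0$ with $|w_0|\le\Gamma\Delta$.
\end{lem}
\begin{proof}
The polyhedron is nonempty, since it contains a large multiple of $w$. A minimal face of it is the solution set of some of its constraints turned into equations. The right-hand sides of these equations are $0$ or $\Delta$, so Lemma~\ref{lem:cramer} applies.
\end{proof}

\begin{lem}\label{lem:split}
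For every $u\in\R^n$ and $L>0$ there are $\rho\in[L,(6D\Gamma)^nL]$ and a decomposition $u=x+w$ such that $|x|\le\Gamma\rho$ and $w$ is $4D\Gamma\rho$-separated.
\end{lem}
\begin{proof}
Let $\rho_j=(6D\Gamma)^jL$, and let $E_j$ be the linear span of
\[
\NN_j=\{m\in\NN:\ |\ps mu|\le\rho_j\}.
\]
We have $E_0\subset E_1\subset\dots\subset E_{n+1}\subset\R^n$, so $E_j=E_{j+1}$ for some $j\le n$. Put $\rho=\rho_j$. The system $\ps mx=\ps mu$, $m\in\NN_j$, is solvable. By Lemma~\ref{lem:cramer} it has a solution with $|x|\le\Gamma\rho$. Let $w=u-x$ and $m\in\NN$. If $m\in E_j$, then $\ps mw=0$. Otherwise $m\notin\NN_{j+1}$, and
\[
|\ps mw|\ge|\ps mu|-|\ps mx|>6D\Gamma\rho-2D\Gamma\rho=4D\Gamma\rho.\qedhere
\]
\end{proof}

\subsection{Flatness along separated directions}\label{sub:flat}

On $C(w,\Delta)$ the same monomials of $P_i$ dominate at every point. They make up an initial form of $P_i$, as in the theory of logarithmic limit sets \cite{Ber}. We show that this forces $T$ to almost commute with translations within $C(w,\Delta)$. First we need the fact that an integer polynomial cannot be very small on a whole box.

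\begin{lem}\label{lem:remez}
Let $Q$ be a nonzero integer polynomial in $N$ variables of total degree at most $D$. Let $0<\varepsilon\le1$, $R\ge0$ and $\zeta\in\R^N$ with $|\zeta|\le R$. Then there is $\zeta'$ with $|\zeta'-\zeta|\le\varepsilon$ and
\[
|Q(\exp\zeta')|\ge\Big(\frac{\varepsilon e^{-R}}{2D}\Big)^{D}.
\]
\end{lem}
\begin{proof}
Let $cX^\mu$ be a nonzero term of $Q$ of maximal total degree $k$. Put $Z=\exp\zeta$ and $s_l=\varepsilon Z_l/D$. For each $l$, apply to $Q$ the forward difference of order $\mu_l$ and step $s_l$ in the $l$th variable. Any other monomial of $Q$ has degree less than $\mu_l$ in some variable $l$, so it is annihilated. The result is therefore the constant $c\prod_l\mu_l!\,s_l^{\mu_l}$.

This constant is a linear combination of values of $Q$ in the box $\prod_l[Z_l,(1+\varepsilon)Z_l]$, and the absolute values of the coefficients sum to $2^k$. Hence one of these values has modulus at least $\prod_l(s_l/2)^{\mu_l}\ge(\varepsilon e^{-R}/2D)^k$. The claim follows from $k\le D$ and $1+\varepsilon\le e^\varepsilon$.
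\end{proof}

\begin{lem}\label{lem:flat}
Let $0<\varepsilon\le1/(\kappa+2)$. Suppose that $|x|\le R$, that $|T(x+w)-w|\le R$, and that $w$ is $\Delta$-separated with
\begin{equation}\label{eq:deep}
\Delta>h+D\big(2R+2+\log(2D/\varepsilon)\big).
\end{equation}
Then for every $w'\in C(w,\Delta)$,
\[
\big|\big(T(x+w')-w'\big)-\big(T(x+w)-w\big)\big|\le2(\kappa+1)\varepsilon .
\]
\end{lem}
\begin{proof}
Fix $i$ and write $\phi(x',v)=T_i(x'+v)-v_i$. This function is continuous, and by \eqref{eq:norm} it is $\kappa$-Lipschitz in $x'$ for $|\cdot|$. Suppose for a contradiction that
\[
\phi(x,w')>\phi(x,w)+2(\kappa+1)\varepsilon ;
\]
the case of the opposite sign is symmetric. Put $\eta_0=\phi(x,w)+(\kappa+1)\varepsilon$ and consider the box
\[
B=\{(x',\eta):\ |x'-x|\le\varepsilon,\ |\eta-\eta_0|\le\varepsilon\}.
\]
All coordinates of all points of $B$ have absolute value at most $R+1$.

Write $P_i=\sum c_{m,j}X^mY^j$, summing over the nonzero terms, and let $\mathbf e_i$ be the $i$th unit vector. Let $Q$ be the sum of the terms for which $\ps{m+j\mathbf e_i}{w}$ is maximal. Then $Q$ is a nonzero integer polynomial of degree at most $D$. The difference of any two of the vectors $m+j\mathbf e_i$ lies in $\NN$. Hence, for every $v\in C(w,\Delta)$, the number $\ps{m+j\mathbf e_i}{v}$ takes a common value on the terms of $Q$, and it is smaller by at least $\Delta$ on all other terms.

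Now let $(x',\eta)\in B$. We have
\[
\phi(x',w)\le\phi(x,w)+\kappa\varepsilon\le\eta\le\phi(x,w')-\kappa\varepsilon\le\phi(x',w').
\]
So there is a point $v$ on the segment from $w$ to $w'$ with $\phi(x',v)=\eta$. By convexity $v\in C(w,\Delta)$. The identity $P_i(\exp(x'+v),e^{\eta+v_i})=0$ reads
\[
\sum c_{m,j}\,e^{\ps m{x'}+j\eta}\,e^{\ps{m+j\mathbf e_i}{v}}=0 .
\]
Dividing by the largest of the factors $e^{\ps{m+j\mathbf e_i}{v}}$, we obtain
\[
|Q(\exp x',e^\eta)|\le e^{\,h+D(R+1)-\Delta}.
\]
This holds at every point of $B$. By Lemma~\ref{lem:remez}, the left-hand side is at least $e^{-D(R+1+\log(2D/\varepsilon))}$ at some point of $B$. Together these bounds contradict \eqref{eq:deep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Apply Lemma~\ref{lem:split} to $u=td_t$ with $L=L_t$. We obtain $td_t=x+w$, where $|x|\le\Gamma\rho$ and $w$ is $\Delta$-separated with $\Delta=4D\Gamma\rho$. By \eqref{eq:disc},
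\[
T(x+w)-w=x+d_t .
\]
Take $R=\Gamma\rho+M$ and $\varepsilon=1/(3\kappa t)$. Then $|x|\le R$, $|x+d_t|\le R$ and $\varepsilon\le1/(\kappa+2)$. Condition \eqref{eq:deep} holds, because $L_t\le\rho$ and
\[
h+D\big(2R+2+\log(6\kappa Dt)\big)<2D\Gamma\rho+2DL_t\le\Delta .
\]
Since $2(\kappa+1)\varepsilon\le2/t$, Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:flat}
|T(x+w')-(x+w')-d_t|\le2/t\qquad\forall w'\in C(w,\Delta).
\end{equation}

By Lemma~\ref{lem:short} there is $w_0\in C(w,\Delta)$ with $|w_0|\le\Gamma\Delta$. Set
\[
y=x+w_0,\qquad z=w/t=d_t-x/t .
\]
For every $k\ge0$ the point $w'=w_0+kz$ lies in $C(w,\Delta)$, and $x+w'=y+kz$. Thus \eqref{eq:flat} yields
\[
\big|T(y+kz)-\big(y+(k+1)z\big)\big|\le\frac{2+\Gamma\rho}{t}.
\]
Furthermore $|z-d_t|\le\Gamma\rho/t$ and $|y|\le\Gamma\rho+4D\Gamma^2\rho$. As $\rho\ge2$, both $2+\Gamma\rho$ and $|y|$ are at most
\[
5D\Gamma^2\rho\le(6D\Gamma)^{n+2}L_t\le(4D)^{(n+1)(n+2)}L_t=\beta/\kappa .
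\]
Here we used $6D\Gamma=3n(2D)^{n+1}\le(4D)^{n+1}$. The three claimed bounds now follow from \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Fix $t$ and take $y,z,\beta$ from Theorem~\ref{thm:half}. Nonexpansiveness and induction give $\|T^k(y)-(y+kz)\|\le k\beta/t$. Since $\|T^k(0)-T^k(y)\|\le\|y\|\le\beta$, we get
\begin{equation}\label{eq:orbit}
\|T^k(0)-kz\|\le2\beta+k\beta/t\qquad\forall k\ge0 .
\end{equation}
So the sequence $T^k(0)/k$ is bounded, and its limit points lie in a ball of radius $\beta/t$ around $z$. This radius tends to zero as $t\to\infty$. Hence $\chi$ exists and $\|\chi-z\|\le\beta/t$. It follows that $\|d_t-\chi\|\le2\beta/t$, and \eqref{eq:orbit} with $k=t$ gives $\|T^t(0)-t\chi\|\le4\beta$.
\end{proof}

\section{Computing the growth vector}\label{sec:alg}

By Theorem~\ref{thm:rate}, $d_t$ is close to $\chi(f)$ for a value of $t$ with polynomially many bits. The cost of Theorem~\ref{thm:box} is polynomial in the number of bits, so the slow convergence seen in Example~\ref{ex:slow} does no harm. This gives our general algorithm.

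\begin{thm}\label{thm:alg}
There is a deterministic algorithm with the following property. It receives integers $s,q\ge1$, a vector $\omega\in[2^{-s},1]^n$ of rationals of bit length at most $s$, and an evaluation oracle for the logarithmic form of a mapping $f$. Suppose that $f$ is nonexpansive for the norm $\max_i|u_i|/\omega_i$ and algebraic of type $(D,h)$, where
\[
n\le s\qquad\text{and}\qquad D,\ h,\ M\le2^s .
\]
Then the algorithm returns a rational vector $\hat\chi$ with $|\hat\chi-\chi(f)|\le2^{-q}$. Its running time, including the lengths of all queries and answers, is polynomial in $s$ and $q$.
\end{thm}

The theorem applies with $\omega=\ones$ to every order-preserving homogeneous algebraic mapping. The number $\max_i e^{\chi_i(f)}$ is then the cone spectral radius of $f$ \cite{LN}.

For multi-homogeneous mappings we use the spectral radius of \cite{GTH}. Let $f$ be as in Example~\ref{ex:multi} and continuous up to the boundary of the orthant. Let $A$ be irreducible with spectral radius one, and let $b$ be the positive vector with $A^\top b=b$ and $\sum_ib_i=1$. The spectral radius $r_b(f)$ is the largest value of $\prod_i\lambda_i^{b_i}$ over the nonnegative solutions of $f_{(i)}(x)=\lambda_ix_{(i)}$ with $|x_{(i)}|=1$ for all $i$. By \cite[Theorem 4.1 and Proposition 4.3]{GTH},
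\begin{equation}\label{eq:rb}
r_b(f)=\lim_{k\to\infty}\prod_{i=1}^g\big|f^k_{(i)}(\ones)\big|^{b_i/k}.
\end{equation}

\begin{cor}\label{cor:multi}
Let $f$ be an order-preserving multi-homogeneous mapping, given by a positive circuit together with its homogeneity matrix $A$. Suppose that $A$ is rational and irreducible with spectral radius one. Then $\chi(f)$ can be computed within $2^{-q}$ in time polynomial in $q$ and the size of the input. If $f$ is continuous up to the boundary, the same holds for $\log r_b(f)$.
\end{cor}

The irreducibility assumption concerns only $A$, and it is automatic when there is a single block. For nonnegative tensors, the spectral radius was already known to be approximable in polynomial time by convex programming \cite{FG}. Corollary~\ref{cor:multi} allows arbitrary nestings of minima, maxima and power means of positive or negative order.

\subsection{Reduction to a single fixed point}

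\begin{proof}[Proof of Theorem \ref{thm:alg}]
We may take $\kappa=2^s$ and replace $D$, $h$ and $M$ in \eqref{eq:KL} by $2^s$. Then $\log_2K=O(s^3)$. So we can compute an integer $\ell=O(s^3+q)$ such that $t=2^\ell$ satisfies $KL_t/t\le2^{-q-1}$. By Theorem~\ref{thm:rate},
\begin{equation}\label{eq:err1}
\|d_t-\chi(f)\|\le2^{-q-1}.
\end{equation}

Let $\Omega=\operatorname{diag}(\omega)$, so that $\|\Omega v\|=|v|$. Put $R=2^st$ and
\[
G(v)=\frac{t}{(t+1)R}\,\Omega^{-1}T(R\,\Omega v).
\]
For $|v|\le1$ we have $\|T(R\,\Omega v)\|\le R+2^s=(t+1)R/t$. Thus $G$ maps $[-1,1]^n$ into itself. It is a contraction for $|\cdot|$ with factor $t/(t+1)$, and by \eqref{eq:disc} its fixed point is $v^*=2^{-s}\Omega^{-1}d_t$. An evaluation of $G$ costs one evaluation of $T$, with polynomial overhead in size and precision.

By Theorem~\ref{thm:box} we find in polynomial time a point $v$ with $|G(v)-v|\le2^{-q-s-\ell-2}$. The contraction property gives
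\[
|v-v^*|\le(t+1)\,|G(v)-v|\le2^{-q-s-1}.
\]
Hence $\hat\chi=2^s\Omega v$ satisfies $\|\hat\chi-d_t\|\le2^{-q-1}$. Together with \eqref{eq:err1} and \eqref{eq:norm}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
The kernels of $A-I$ and $A^\top-I$ are rational lines. Gaussian elimination therefore yields the vector $\omega$ of Example~\ref{ex:multi} and the vector $b$, both of polynomial bit size. By that example and Lemma~\ref{lem:circ}, Theorem~\ref{thm:alg} applies with $s$ polynomial in the size of the input. By \eqref{eq:rb},
\[
\log r_b(f)=\sum_ib_i\max_j\chi_{(i),j}(f),
\]
and this expression is $1$-Lipschitz in $\chi(f)$ for $|\cdot|$.
\end{proof}

\section{Exact solution of entropy games}\label{sec:ent}

Consider the graph of Example~\ref{ex:ent}. In each round a player called Despot moves from $V_1$ to $V_2$, and his opponent, Tribune, moves from $V_2$ to $V_3$. All moves from $V_3$ back to $V_1$ remain possible. A strategy selects a successor as a function of the history, and it is \emph{positional} if it depends only on the current vertex. Given two strategies and an initial vertex $i\in V_1$, let $N_k$ be the total weight of the paths of $k$ rounds that are consistent with both strategies. The weight of a path is the product of the weights $c_{pl}$ along it. Despot minimizes and Tribune maximizes $\limsup_kN_k^{1/k}$.

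It is shown in \cite{AGGG}, extending \cite{ACD}, that the value is $\lambda_i=e^{\chi_i(f)}$ and that both players have optimal positional strategies. We prove that all these objects can be computed efficiently.

\begin{thm}\label{thm:ent}
There is a deterministic polynomial-time algorithm which, given an entropy game with weights in binary, computes
\begin{enumerate}
\item positional strategies for both players that are optimal from every initial vertex;
\item each value $\lambda_i$ exactly, as an integer polynomial together with a rational interval in which $\lambda_i$ is its only root.
\end{enumerate}
Moreover, $\lambda_i$ can be compared with a given rational number in polynomial time.
\end{thm}

In the original model of \cite{ACD} all weights equal one and the initial vertex is not prescribed, so that the value is $\max_i\lambda_i$. Its threshold problem is therefore in $\mathrm P$. Theorem~\ref{thm:ent} contains the polynomial-time cases of \cite{AGGG,AGKS}, with no restriction on the number of decision states, the rank or the weights. As in those papers, we pass from approximate to exact values by a separation bound for algebraic numbers. The proof is given at the end of the next subsection.

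\subsection{Positional strategies and separation of values}

A \emph{subgame} is obtained by deleting arcs that leave $V_1$ or $V_2$, while keeping a successor for every vertex. For positional strategies $\sigma$ of Despot and $\tau$ of Tribune, we write $f^\sigma$, $f^\tau$ and $f^{\sigma\tau}$ for the operators of the subgames in which these choices are imposed. Thus
\begin{equation}\label{eq:sand}
f^\tau\le f^{\sigma\tau}\le f^\sigma,\qquad f^\tau\le f\le f^\sigma ,
\end{equation}
and $f^{\sigma\tau}$ is given by a nonnegative integer matrix with row sums in $[1,W]$. The following lemma is known from \cite{AGGG}. We include the short proof provided by Theorem~\ref{thm:rate}.

\begin{lem}\label{lem:pos}
There are positional $\sigma$ and $\tau$ with $\chi(f^\sigma)=\chi(f)=\chi(f^\tau)$. Any such strategies are optimal from every initial vertex, and they satisfy $\chi(f^{\sigma\tau})=\chi(f)$.
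\end{lem}
\begin{proof}
For each $t$, choose $\sigma$ and $\tau$ attaining all the minima and maxima in \eqref{eq:ent} at $x=\exp(td_t)$. Then $d_t$ also solves \eqref{eq:disc} for $f^\sigma$ and for $f^\tau$. Some pair $(\sigma,\tau)$ occurs for infinitely many $t$. Theorem~\ref{thm:rate}, applied to the three operators along these $t$, shows that their growth vectors agree.

Now let $\sigma,\tau$ be any pair with this property. If Despot follows $\sigma$, induction on $k$ gives $N_k\le((f^\sigma)^k(\ones))_i$ against every strategy of Tribune. Likewise $N_k\ge((f^\tau)^k(\ones))_i$ if Tribune follows $\tau$. So both strategies guarantee $e^{\chi_i(f)}$. The last claim follows by iterating \eqref{eq:sand}.
\end{proof}

\begin{lem}\label{lem:sep}
Let $\lambda$ and $\lambda'$ be values of vertices in two subgames, and let $a,b$ be positive integers. Then $\lambda,\lambda'\in[1,W]$, and
\[
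\lambda\ne\lambda'\ \Longrightarrow\ |\log\lambda-\log\lambda'|\ge(2W)^{-n^2},
\qquad
b\lambda\ne a\ \Longrightarrow\ |b\lambda-a|\ge(bW+a)^{1-n}.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:pos}, $\lambda=\lim_k(B^k\ones)_i^{1/k}$ for a nonnegative integer $n\times n$ matrix $B$ with row sums in $[1,W]$. Hence $\lambda\in[1,W]$. This limit is the Perron root of the principal submatrix on the indices reachable from $i$. That submatrix is a diagonal block in a block triangular form of $B$, so $\lambda$ is an eigenvalue of $B$. In the same way $\lambda'$ is an eigenvalue of such a matrix $B'$.

The product of the nonzero eigenvalues of an integer matrix, counted with multiplicity, is a nonzero integer. The matrix $B\otimes I-I\otimes B'$ has size $n^2$ and spectral radius at most $2W$, and its eigenvalues are the differences of those of $B$ and $B'$. Therefore
\begin{equation}\label{eq:gap}
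|\xi-\xi'|\ge(2W)^{1-n^2}\quad\text{for all eigenvalues $\xi$ of $B$ and $\xi'$ of $B'$ with $\xi\ne\xi'$.}
\end{equation}
The first bound follows from $|\log\lambda-\log\lambda'|\ge|\lambda-\lambda'|/W$. For the second, apply the same argument to $bB-aI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
By Example~\ref{ex:ent}, equation \eqref{eq:lse} and the bound $M\le\log W$, Theorem~\ref{thm:alg} applies to every subgame, with $s$ polynomial in the size of the game. Take $q=\lceil n^2\log_2(2W)\rceil+3$. By Lemma~\ref{lem:sep}, approximations of this precision decide whether two subgames have the same growth vector.

Go through the vertices of Despot one at a time. At each vertex, find an outgoing arc such that deleting the other outgoing arcs leaves the growth vector unchanged, and delete them. Such an arc exists by Lemma~\ref{lem:pos}, applied to the current subgame. After at most one test per arc we have a strategy $\sigma$ with $\chi(f^\sigma)=\chi(f)$. Starting again from the original game, we obtain in the same way a strategy $\tau$ with $\chi(f^\tau)=\chi(f)$. Both are optimal by Lemma~\ref{lem:pos}.

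Each $\lambda_i$ is a root of the characteristic polynomial of the matrix $B$ of $f^{\sigma\tau}$. By \eqref{eq:gap} with $B'=B$, distinct roots are at least $(2W)^{1-n^2}$ apart. Since $\lambda_i=e^{\chi_i(f)}\le W$, Theorem~\ref{thm:alg} provides an isolating interval in polynomial time. Finally, the second bound of Lemma~\ref{lem:sep} shows that polynomially many bits of $\lambda_i$ determine the sign of $b\lambda_i-a$.
\end{proof}

\section{Risk-sensitive games with simultaneous moves}\label{sec:risk}

Consider a zero-sum game with states $1,\dots,n$. In state $i$ the maximizer and the minimizer simultaneously choose actions $a$ and $b$ from finite sets of size at most $m$. The game moves to state $l$ with probability $p(l\mid i,a,b)$, and the reward $r(i,a,b,l)$ is paid. Probabilities and rewards are rational and written in binary. The payoff after $k$ stages is the expectation of the exponential of the total reward. A risk parameter can be absorbed into the rewards, with the roles of the players exchanged if it is negative.

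By backward induction, the value of the $k$-stage game in mixed strategies is $f^k(\ones)$, where
\begin{equation}\label{eq:risk}
f_i(x)=\val\Big[\sum_l p(l\mid i,a,b)\,e^{r(i,a,b,l)}\,x_l\Big]_{a,b}
\end{equation}
and $\val$ denotes the value of a matrix game whose rows belong to the maximizer. The mapping $f$ is order-preserving and homogeneous. The entry $\chi_i(f)$ is the long-run certainty equivalent per stage from state $i$.

\begin{thm}\label{thm:risk}
For every such game, $\chi(f)$ exists and can be computed within $2^{-q}$ in deterministic time polynomial in $q$ and the size of the game.
\end{thm}

The existence of the limit is again covered by \cite{BGV}. We make no ergodicity assumption, and the value may depend on the initial state. Unlike in Section~\ref{sec:ent}, the optimal mixed actions vary with $x$, so there is no finite set of linear policies to fall back on. The theorem concerns the limit of the finite-horizon values. It does not assert that a single strategy is nearly optimal for all long horizons.

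\subsection{Evaluation and algebraicity of the operator}

The matrices in \eqref{eq:risk} may have doubly exponential entries at the points queried by the algorithm. We first show that their values can nevertheless be computed.

\begin{lem}\label{lem:val}
Given a rational matrix $\gamma$ with at most $m$ rows and columns, $\log\val[e^{\gamma_{ab}}]$ can be computed within $2^{-\nu}$ in polynomial time. This function of $\gamma$ is $1$-Lipschitz for the entrywise maximum norm.
\end{lem}
\begin{proof}
The second claim holds because $\val$ is order-preserving and homogeneous. After subtracting a constant from $\gamma$, we may assume that $\min_b\max_a\gamma_{ab}=0$. Let $H=[e^{\gamma_{ab}}]$. The best pure column and the uniform distribution on the rows show that $1/m\le\val H\le1$.

Let $0<\delta<1$, and define entrywise
\[
H'=\min\{H,\,m/\delta\},\qquad H''=\max\{H',\,\delta/m\}.
\]
Mix an optimal row strategy for $H$, with weight $1-\delta$, and the uniform distribution, with weight $\delta$. In $H'$ this strategy earns at least $1\ge\val H$ against any column in which an entry was lowered. It earns at least $(1-\delta)\val H$ against every other column. Also $H''\le H+\delta/m$. Hence
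\[
(1-\delta)\val H\le\val H'\le\val H''\le\val H+\delta/m\le(1+\delta)\val H .
\]
Take $\delta=2^{-\nu-4}$. The entries of $H''$ lie in $[\delta/m,\,m/\delta]$, so they can be rounded to relative accuracy $\delta$ with polynomially many bits. Linear programming gives the value of the rounded game, and it remains to approximate its logarithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
Let $N$ be the size of the game plus $q$. Replace each factor $e^r$ in \eqref{eq:risk} by a number $c\,2^j$ with
\[
|\log(c\,2^j)-r|\le2^{-q-1},
\]
where $j$ is an integer written in binary and $c$ is a positive dyadic number with $O(q)$ bits. Such numbers can be found in polynomial time. Let $\tilde f$ be the resulting mapping and $\tilde T$ its logarithmic form. Then $|T-\tilde T|\le2^{-q-1}$ everywhere, and by nonexpansiveness
\begin{equation}\label{eq:pert}
|T^k(0)-\tilde T^k(0)|\le k\,2^{-q-1}\qquad\forall k\ge0 .
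\end{equation}
We have $|\tilde T(0)|\le1+\max|r|\le2^{O(N)}$. By \eqref{eq:lse} and Lemma~\ref{lem:val}, $\tilde T$ has a polynomial-time evaluation oracle.

It remains to bound the type of $\tilde f$. Write $\tilde f_i(x)=\val H(x)$, where the entries of $H(x)$ are linear forms with rational coefficients and are positive on $\R^n_{++}$. For a square submatrix $H_J$ of $H$, let $S_J$ be the sum of its cofactors. By the theorem of Shapley and Snow \cite{SS}, for every $x\in\R^n_{++}$ there is a $J$ such that
\[
S_J(x)\ne0\qquad\text{and}\qquad\val H(x)=\det H_J(x)/S_J(x).
\]
Let $Z$ be a common denominator of the coefficients of $H$, chosen with $\log Z\le2^{N^{O(1)}}$. The coefficients of $ZH$ are then integers of bit length at most $2^{N^{O(1)}}$. Put
\[
P_i(X,Y)=\prod_{J:\ S_J\not\equiv0}Z^m\big(Y\,S_J(X)-\det H_J(X)\big).
\]
This is a nonzero integer polynomial that vanishes on the graph of $\tilde f_i$. There are at most $4^m$ factors. Each has degree at most $m$, and the logarithm of the sum of the absolute values of its coefficients is at most $2^{N^{O(1)}}$. That sum is submultiplicative, so $\tilde f$ has type $(D,h)$ with $D,h\le2^{N^{O(1)}}$.

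By Theorem~\ref{thm:rate}, $\chi(\tilde f)$ exists. By \eqref{eq:pert}, all limit points of the bounded sequence $T^k(0)/k$ lie within $2^{-q-1}$ of $\chi(\tilde f)$. Since $q$ is arbitrary, $\chi(f)$ exists, and $|\chi(f)-\chi(\tilde f)|\le2^{-q-1}$. Finally, Theorem~\ref{thm:alg} computes $\chi(\tilde f)$ within $2^{-q-1}$ in time polynomial in $N$.
\end{proof}

\end{document}
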